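# Classification of Autonomous Darboux Integrable Discrete Equations with First Integrals of High Minimal Orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find all autonomous equations on the square lattice whose first integrals have minimal orders $k,l\ge4$ in the two directions. Up to point transformations, they are the discrete Burgers equation and the associated linear equation, with roots of unity as parameters. The bound 4 is sharp. For each such pair $(k,l)$ there are exactly $\varphi(k+l-2)$ polylinear equations up to Möbius transformations, and none of them is real.

## 1. Introduction

The autonomous discrete Burgers equation can be written as
$$(u_{n+1,m+1}+h)(u_{n,m}+1)u_{n,m+1}=\alpha(u_{n,m+1}+h)(u_{n+1,m}+1)u_{n,m},\tag{1}$$
where $n,m\in\mathbb Z$ and $\alpha,h$ are nonzero complex numbers. The Hopf–Cole substitution
$$u_{n,m}=v_{n+1,m}/v_{n,m}\tag{2}$$
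connects it with the linear equation
$$v_{n+1,m+1}+hv_{n,m+1}=\alpha^n(v_{n+1,m}+v_{n,m}).\tag{3}$$
For the origin of eq. (1) see [2, 3, 4].

Garifullin and Yamilov [1] studied, up to the change $u\to-u$, the case where $h=-1$ and $\alpha$ is a primitive root of unity of degree $2N$. They proved that the equation is Darboux integrable and that each of its two minimal orders is $N$ or $N+1$. They conjectured the value $N+1$. Later [5] they found two series with integrals of orders $(1,3M)$ and $(2,3M-1)$, see also [6]. Equations with an autonomous first order integral were described by Startsev [7]. In these later families one of the two orders stays small.

The purpose of this paper is to pass from examples to a complete list. We consider arbitrary autonomous equations
$$u_{n+1,m+1}=f(u_{n,m},u_{n+1,m},u_{n,m+1}).\tag{4}$$
Theorem 1 gives the exact minimal orders for eq. (1). It confirms the conjecture of [1] and shows that every pair $k,l\ge2$ occurs. The main result is the converse, Theorem 2: if both minimal orders are at least 4, then eq. (4) is point equivalent to (1) or (3). Theorem 3 lists the polylinear cases.

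The calculation in Section 3 is a version of the Laplace method used in [1, 8]. The Lie algebra of Section 4 is a discrete counterpart of the Vessiot algebra [10] and is akin to Habibullin's characteristic algebras [9]. The idea of studying the first pair of shifted generators that fail to commute comes from the Tutte–Sims theory of arc-transitive graphs [11].

## 2. Definitions

The function $f$ is supposed to depend on each of its arguments. All $u_{n,m}$ are then expressed through the dynamical variables $u_{n,0},u_{0,m}$. We write $u=u_{0,0}$.

We assume that the shifts $T_1:n\to n+1$ and $T_2:m\to m+1$ are defined in the following sense. There is a field $\mathcal F$ of meromorphic germs, each depending on finitely many dynamical variables. It contains $\mathbb C$ and all $u_{n,m}$ and is closed under differentiation. The shifts act on it as commuting $\mathbb C$-automorphisms obeying the chain rule.

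Eq. (4) is *polylinear* if it is given by an irreducible polynomial of degree one in each variable. In this case $\mathcal F$ is the field of rational functions. If $f$ is multivalued, the action of the shifts on its branches is a part of the equation.

A *first integral in the first direction* is a nontrivial analytic function
$$W=w_{n,m}(u_{n,m},\dots,u_{n+s,m})$$
whose value on solutions does not depend on $m$. As in [1], explicit dependence on $n,m$ is allowed. The least possible $s$ is the minimal order $k$. The minimal order $l$ in the second direction is defined by exchanging $n$ and $m$. The equation is *Darboux integrable* if both are finite. Integrals are considered locally, near a generic solution, and we extend scalars from $\mathcal F$ to all germs when they are used.

Angle brackets denote the linear span. Put
$$R^s_m=\langle du_{0,m},\dots,du_{s,m}\rangle,\qquad I_1^s=\bigcap_{m\in\mathbb Z}R_m^s .$$
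The space $I_2^s$ is defined in the same way, with columns ($n$ fixed) in place of rows ($m$ fixed).

**Lemma 1.** *The order $k$ is the least $s$ such that $I_1^s\ne0$. The space $I_1^k$ is spanned by the differential of one integral, which depends on both extreme variables.*

**Proof.** The differential of an integral of order $s$ lies in a shift of $I_1^s$. Conversely, take the least $s$ with $I_1^s\neq0$. An element of $I_1^s$ without the term $du_{s,0}$ lies in $I_1^{s-1}$, because $du_{s,m}$ is independent of the differentials in columns $0,\dots,s-1$. Likewise, an element without $du_{0,0}$ lies in $T_1I_1^{s-1}$. Hence $I_1^s$ is a line, spanned by a form $\omega=du_{s,0}+\dots$ with nonzero extreme coefficients.

The spaces $R^s_0\cap\dots\cap R^s_j$ stabilize at a $T_2$-invariant space. Thus, for large $j$,
$$I_1^s=R^s_0\cap\dots\cap R^s_j=R^s_{-j}\cap\dots\cap R^s_0 .$$
So $\omega$ depends neither on $u_{0,m}$ with $m<0$ nor on those with $m>0$. It is a form in $u_{0,0},\dots,u_{s,0}$. The same holds for every row, up to a factor. Therefore $\omega\wedge d\omega\in\bigcap_m\Lambda^3R_m^s=\Lambda^3I_1^s=0$. By the Frobenius theorem $\omega$ is proportional to some $dW$, and $W$ is an integral. ∎

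An additive map $T$ is *semilinear* if $T(a\xi)=T(a)T(\xi)$, where $T$ acts on scalars by a field automorphism.

**Lemma 2.** *Let $T$ be a semilinear bijection of a finite-dimensional space $U$. If the vectors $T^m\xi$ span $U$, then any $\dim U$ consecutive ones form a basis.*

**Proof.** If $T^j\xi\in\langle\xi,\dots,T^{j-1}\xi\rangle$, then this span is invariant and so equals $U$. ∎

Suppose that each square of the lattice carries a linear relation
$$Ax_{n,m}+Bx_{n+1,m}+Cx_{n,m+1}+Dx_{n+1,m+1}=0\tag{5}$$
with nonzero coefficients. We use its Laplace invariants in the multiplicative form
$$H_1=\frac CD\,T_2\frac BA,\qquad H_2=\frac BD\,T_1\frac CA .\tag{6}$$
They do not change under rescalings $x_{n,m}\to g_{n,m}x_{n,m}$. They also determine (5) up to rescaling. Indeed, matching $B/A$ and $C/A$ for two systems prescribes $T_1g/g$ and $T_2g/g$. These conditions are compatible when the values of $H_1/H_2$ agree, and then $H_1$ determines $D/A$. For eq. (3) we have $H_1=h$ and $H_2=h/\alpha$.

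## 3. First integrals of eqs. (1) and (3)

**Theorem 1.** *Let $i\ge0$ and $j\ge1$ be the least integers such that $h\alpha^i=1$ and $h=\alpha^j$. Eqs. (1) and (3) have an integral in the first (second) direction if and only if $i$ (respectively $j$) exists. The minimal orders are $(i+1,j+1)$ for eq. (1) and $(i+1,j)$ for eq. (3).*

**Proof.** The spaces $\hat I_1^s,\hat I_2^s$ of eq. (3) are spanned by forms with constant coefficients, that is, by differentials of linear integrals. Represent $\sum_n a_n\,dv_{n,m}$ by the polynomial $\sum_n a_nz^n$. By (3), such a form in $\hat I_1^s$ is a sequence of polynomials $P_m$ of degree at most $s$ satisfying
$$P_{m+1}(z)=(z+h)c_m(z),\qquad P_m(z)=(z+1)c_m(\alpha z)$$
for some polynomials $c_m$.

Put $\Pi_t=(z+h)(z+h\alpha)\cdots(z+h\alpha^t)$. All $P_m$ are divisible by $\Pi_0$. If they are all divisible by $\Pi_t$ and $\Pi_t(-1)\ne0$, then they are all divisible by $\Pi_{t+1}$. Hence $P_m=0$ if $i$ does not exist, and $\Pi_i$ divides $P_m$ otherwise. Conversely, $P_m=\alpha^{-im}\Pi_i(z)g(\alpha^{-m}z)$ is a solution for any polynomial $g$. Thus
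$$\dim\hat I_1^s=\max(0,s-i).$$
The exchange $n\leftrightarrow m$ permutes $H_1,H_2$ and so replaces $(h,\alpha)$ by $(h/\alpha,1/\alpha)$. This gives
$$\dim\hat I_2^s=\max(0,s-j+1).$$

Now apply (2), and let $\mathcal E=\sum v\,\partial/\partial v$ be the scaling field. The space $I_1^s$ of eq. (1) consists of the forms in $\hat I_1^{s+1}$ that vanish on $\mathcal E$.

For the second direction put $\hat C_n=\langle dv_{n,0},\dots,dv_{n,s}\rangle$. The space $\langle du_{n,0},\dots,du_{n,s}\rangle$ consists of the forms in $\hat C_n+\hat C_{n+1}$ that vanish on $\mathcal E$. Each new column adds one independent variable, so
$$(\hat C_{n-1}+\hat C_n)\cap(\hat C_n+\hat C_{n+1})=\hat C_n .\tag{7}$$
Hence $I_2^s$ consists of the forms in $\hat I_2^s$ that vanish on $\mathcal E$.

A nonzero constant form does not vanish on $\mathcal E$. In both directions this condition therefore lowers a positive dimension by one, and Lemma 1 completes the proof. ∎

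If both $i$ and $j$ exist, then $i+j$ is the order of $\alpha$. So, for any $k,l\ge2$, eq. (1) has minimal orders $(k,l)$ exactly when
$$\alpha\ \text{ is a primitive root of unity of degree }k+l-2,\qquad h=\alpha^{1-k}.\tag{8}$$
For eq. (3) the degree is $k+l-1$. In the case of [1] we have $i=j=N$, and both orders equal $N+1$.

## 4. Transition to a Lie algebra

Let eq. (4) have minimal orders $k,l\ge2$, and put $p=l-1$, $q=k-1$. Denote by $W_m$ the integral depending on $u_{n,m-l},\dots,u_{n,m}$, and by $\bar W_n$ the integral depending on $u_{n-k,m},\dots,u_{n,m}$.

By Lemma 1, a vector field is defined by arbitrary values on all $W_m,\bar W_n$ and on the $k+l-1$ independent variables of one block of $k$ columns and $l$ rows. The fields annihilating all $W_m,\bar W_n$ form a space $\mathfrak g$ defined over $\mathcal F$, and
$$\dim\mathfrak g=p+q+1 .$$

Let $\partial_m^\pm$ be the fields that take the value 1 on $W_m$, annihilate the other $W_j$ and all $\bar W_n$, and satisfy
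$$\partial^+_mu_{n,j}=0\quad(j<m),\qquad \partial^-_mu_{n,j}=0\quad(j\ge m-p).$$
Define $\bar\partial_n^\pm$ symmetrically. We call all these fields *basic* and put
$$X_m=\partial_m^+-\partial_m^-,\qquad Y_n=\bar\partial_n^+-\bar\partial_n^- .$$

The field $X_m\in\mathfrak g$ vanishes on rows $m-p,\dots,m-1$ but not on row $m$. A count of dimensions gives, for $1\le j\le p$,
$$\langle X_1,\dots,X_j\rangle=\{\xi\in\mathfrak g:\ \xi\text{ vanishes on rows }j-p,\dots,0\}.\tag{9}$$
In particular, the lines $\langle X_m\rangle$ are defined over $\mathcal F$. They are fixed by $T_1$ and shifted by $T_2$. The lines $\langle Y_n\rangle$ are fixed by $T_2$ and shifted by $T_1$.

The commutator of two basic fields lies in $\mathfrak g$ and annihilates every $u_{n,m}$ annihilated by both. It is zero if these variables fill a block. Together with (9) this yields
$$\begin{gathered}{}[\bar\partial_n^\pm,X_m]=0,\qquad[\partial_m^\pm,X_m]\in\langle X_m\rangle,\\ [\partial_i^+,X_m]=0\quad(i>m),\qquad[\partial_i^-,X_m]=0\quad(i<m),\end{gathered}\tag{10}$$
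and the symmetric relations for $Y_n$. In particular, $[X_m,Y_n]=0$.

**Lemma 3.** *The fields $X_m$ span $\mathfrak g$. There is an $\mathcal F$-bilinear Lie bracket $\{\,,\}$ on $\mathfrak g$, preserved by $T_1,T_2$, with the following properties.*

*(a) It equals the commutator on fields commuting with all $Y_n$. Every basic field $\partial$ acts as its derivation, by $\xi\mapsto[\partial,\xi]$.*

*(b) Any $j\le p$ consecutive fields $X_m$ span a subalgebra.*

*(c) For each $j$, the elements $\{X_m,X_{m+j}\}$, $m\in\mathbb Z$, span an ideal.*

*The symmetric statements hold for $Y_n$, with $q$ in place of $p$ and the opposite sign of the commutator.*

**Proof.** Let a covector on $\mathfrak g$ annihilate all $X_m$. By (9), for each $m$ it is the restriction of a form $\omega_m\in R_m^{k-1}$. Restriction to $\mathfrak g$ is injective on $R_m^{k-1}+R_{m+1}^{k-1}$, so $\omega_m=\omega_{m+1}\in I_1^{k-1}=0$. Thus the $X_m$ span $\mathfrak g$, and so do the $Y_n$.

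Choose a basis among the $Y_n$ and extend $\{Y_a,Y_b\}=-[Y_a,Y_b]$ bilinearly. If $\xi=\sum\xi^aY_a$ and $\eta=\sum\eta^bY_b$ commute with all $Y_n$, then
$$[\xi,\eta]=\sum\xi^aY_a(\eta^b)Y_b=-\sum\xi^a\eta^b[Y_a,Y_b]=\{\xi,\eta\}.$$
Such fields span $\mathfrak g$ and are closed under commutators, which gives the Jacobi identity. The symmetric formula follows in the same way. Each basic field commutes with all $X_m$ or with all $Y_n$, and with their commutators. This proves (a).

Let $\tilde X_m=g_mX_m$ and $\tilde Y_n=\bar g_nY_n$ be defined over $\mathcal F$. They are not proportional, since otherwise all $Y_n$ would be. The identity
$$[\tilde Y_n,\tilde X_m]=\tilde Y_n(\log g_m)\tilde X_m-\tilde X_m(\log\bar g_n)\tilde Y_n$$
shows that the restriction of $d\log g_m$ to $\mathfrak g$ is defined over $\mathcal F$. So is
$$\{\tilde X_i,\tilde X_j\}=[\tilde X_i,\tilde X_j]-\tilde X_i(\log g_j)\tilde X_j+\tilde X_j(\log g_i)\tilde X_i .$$
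These formulae hold for any choice of $\tilde X_m,\tilde Y_n$. Hence the shifts preserve the bracket.

Property (b) follows from (9). For (c), let $J$ be the span in question and fix $i$. By Lemma 2, $J$ is spanned by the elements with $m+j<i$, and also by those with $m>i$. By (10), both $\partial_i^+$ and $\partial_i^-$ preserve $J$. So does $X_i$, and (a) gives (c). ∎

We note two consequences. A function annihilated by all basic fields is constant. Also, Lemma 2 applied to a quotient of $\mathfrak g$ shows that
$$X_a,\dots,X_{a+i-1},\ Y_b,\dots,Y_{b+j-1}\ \text{ form a basis if } i+j=\dim\mathfrak g.\tag{11}$$

## 5. Structure of the Lie algebra

An element $\xi$ is called nilpotent if $\operatorname{ad}\xi$ is. We use the following standard facts [12]. In a solvable subalgebra, the nilpotent elements form a subspace containing the derived algebra. In a semisimple algebra over an algebraically closed field, a subalgebra of nilpotent elements lies in the nilradical of a Borel subalgebra. In an $sl_2$-triple, the semisimple member and one nilpotent member determine the other.

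Let $T$ be a semilinear automorphism of a nonabelian finite-dimensional Lie algebra $\mathfrak l$ of characteristic zero. A *chain of length $p$* is a sequence $X_m=T^mX_0$ spanning $\mathfrak l$, in which any $j\le p$ consecutive terms span a subalgebra. After rescaling, the sequences of Lemma 3 give chains in every nonabelian invariant quotient of $\mathfrak g$.

Let $r$ be the least positive integer with $\{X_0,X_r\}\neq0$, and put
$$L_j=\langle X_0,\dots,X_{j-1}\rangle,\qquad \mathfrak t=L_r,\qquad Z_m=\{X_m,X_{m+r}\}.$$

**Lemma 4.** *(a) $\dim\mathfrak t=r$ and $\operatorname{rank}\operatorname{ad}X_0\le\dim\mathfrak l-2r+1$.*

*(b) If $X_0$ is nilpotent, so are all elements of $L_p$. Otherwise $\mathfrak t$ contains no nonzero nilpotent element.*

*Suppose further that $X_0$ is not nilpotent and $r<p$.*

*(c) $Z_0=aX_0+\dots+bX_r$ with $ab\ne0$. There is an inner automorphism $E$ such that $\sigma=ET$ preserves $\mathfrak t$. The elements $e_j=\sigma^jZ_0$ are weight vectors of $\mathfrak t$ with weights $\lambda_j\ne0$, and together with $\mathfrak t$ they generate $\mathfrak l$. For $r+j\le p$,*
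$$L_{r+j}=\mathfrak t+\langle e_0,\dots,e_{j-1}\rangle .$$
*If this algebra is solvable, the second summand is its derived algebra.*

*(d) A semilinear automorphism fixing all lines $\langle X_m\rangle$ fixes all lines $\langle e_j\rangle$ and all weights of $\mathfrak t$.*

*(e) If $r+j<p$, $L_{r+j}$ is solvable and $L_{r+j+1}$ is not, then $\dim\mathfrak l\le r+2j$.*

**Proof.** (a) The elements $X_{1-r},\dots,X_{r-1}$ commute with $X_0$. They do not span $\mathfrak l$, so they are independent by Lemma 2.

(b) Let $X_0$ be nilpotent. If $j<p$ and $L_j$ consists of nilpotent elements, then it acts trivially on $L_{j+1}/L_j$. So $L_{j+1}$ is solvable and spanned by nilpotent elements, and induction applies.

Now let $X_0$ be non-nilpotent, and let $\Sigma_m\ne0$ be the semisimple part of $\operatorname{ad}X_m$. A nonzero nilpotent element of $\mathfrak t$ gives a linear relation between $\Sigma_0,\dots,\Sigma_{r-1}$. By Lemma 2, $\Sigma_0$ is then a combination of $\Sigma_i,\dots,\Sigma_{i+r-1}$ for every $i$. Hence $\Sigma_0X_i=0$ for all $i$, a contradiction.

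(c) The elements $X_1,\dots,X_{r-1}$ are central in $L_{r+1}$. So $L_{r+1}$ is solvable and $Z_0$ is nilpotent. By (b), $ab\neq0$. We have
$$\{X_0,Z_0\}=bZ_0,\qquad\{X_r,Z_0\}=-aZ_0 .$$
The automorphism $E=\exp(-\operatorname{ad}Z_0/(ab))$ fixes $X_1,\dots,X_{r-1}$ and sends $X_r$ to $X_r-Z_0/b\in\mathfrak t$. Thus $\sigma\mathfrak t=\mathfrak t$, and the $e_j$ are weight vectors of nonzero weights. The formula for $L_{r+j}$ follows by induction from
$$L_{r+j}=E\bigl(\langle Z_0\rangle+TL_{r+j-1}\bigr)=\langle e_0\rangle+\sigma L_{r+j-1}.$$
The subalgebra generated by $\mathfrak t$ and all $e_j$ is invariant under $\sigma$ and $E$, hence under $T$, so it equals $\mathfrak l$. In particular, $\mathfrak t$ acts diagonalizably, and its weights are sums of the $\lambda_j$. The last assertion follows from (b).

(d) The element $Z_0/(ab)$ does not change when the $X_m$ are rescaled. So the given automorphism commutes with all $T^iET^{-i}$. Each $e_j$ is obtained from $Z_j$ by applying these maps or their inverses.

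(e) The subalgebra $\langle e_1,\dots,e_{j-1}\rangle$ has codimension one in the nilpotent algebras $\langle e_0,\dots,e_{j-1}\rangle$ and $\langle e_1,\dots,e_j\rangle$. It is therefore an ideal of $L_{r+j+1}$. The quotient $\mathfrak t+\langle e_0,e_j\rangle$ is not solvable. This forces $\lambda_j=-\lambda_0$, $\{e_0,e_j\}\in\mathfrak t$ and $\lambda_0(\{e_0,e_j\})\neq0$. Up to factors, we obtain an $sl_2$-triple $(e_0,\eta,e_j)$.

The numbers $\lambda_i(\eta)$ are integers, $\lambda_{i+j}=-\lambda_i$, and the $\lambda_i$ span $\mathfrak t^*$ by (b) and (c). Hence $\sigma^j\eta=-\eta$. Comparing the triples $(e_j,-\eta,e_0)$ and $(e_j,-\eta,e_{2j})$, we get $\langle e_{2j}\rangle=\langle e_0\rangle$. Any two indices differ by at most $j$ modulo $2j$. So $\mathfrak t+\langle e_0,\dots,e_{2j-1}\rangle$ is a subalgebra, and it equals $\mathfrak l$. ∎

In the rest of this section $k,l\ge4$. By symmetry we may assume that
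$$p\ge q\ge3,\qquad 7\le\dim\mathfrak g\le2p+1 .$$

**Lemma 5.** *The algebra $\mathfrak g$ is solvable.*

**Proof.** Suppose that it is not. Extend scalars and both shifts to the algebraic closure of $\mathcal F$. We do not need the extended shifts to commute. Dividing by the radical and retaining the simple factors of one type, we get an invariant quotient $\mathfrak s$, a sum of $s$ copies of a simple algebra $\mathfrak s_0$. Write $\dim\mathfrak s=2\nu+\rho$, where $\rho$ is the rank. We apply Lemma 4 to the chain $X_m$ in $\mathfrak s$.

*Step 1: a large solvable subalgebra.* If $X_0$ is nilpotent, then $p\le\nu$. Since $\dim\mathfrak s\le2p+1$, this gives $\rho=\nu=1$, contrary to $p\ge3$. So $X_0$ is not nilpotent. Taking semisimple parts embeds $\mathfrak t$ in a Cartan subalgebra, so $r\le\rho$. From $3\rho\le2p+1$ we get $r<p$.

Take the largest $j\le p-r$ for which $L_{r+j}$ is solvable. Its derived algebra $\mathfrak u=\langle e_0,\dots,e_{j-1}\rangle$ has dimension $j$, consists of nilpotent elements and contains $Z_0,\dots,Z_{j-1}$. Also $\sigma\mathfrak u\neq\mathfrak u$, since $\mathfrak t+\mathfrak u\neq\mathfrak s$. Either $r+j=p$ or Lemma 4(e) applies. In both cases
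$$2(r+j)\ge\dim\mathfrak s-1.\tag{12}$$

*Step 2: an upper bound for $j$.* Choose a conjugacy class of proper parabolic subalgebras in each of $s'\ge1$ simple factors. Suppose that this collection is $T_2$-invariant and that all nilradicals have dimension $\delta$. We claim that
$$j\le s'\delta.\tag{13}$$

In each chosen factor, consider the nonzero elements of the top exterior powers of these nilradicals. They form a homogeneous cone of dimension $\delta+1$. An orbit of a unipotent group meets each line of the cone at most once. Hence, on the product $\mathcal Z$ of the cones, the orbits of $\exp\mathfrak u$ have dimension at most $s'\delta$.

By Lemma 3(c), the $Z_m$ span an ideal of $\mathfrak s$. The quotient is spanned by $\mathfrak t$, so it is abelian and hence zero. Thus the vector fields induced by the $Z_m$ span the generic tangent space of $\mathcal Z$. The shift $T_2$ acts on the function field of $\mathcal Z$ and semilinearly on this space. By Lemma 2, any $s'(\delta+1)$ consecutive fields are independent. Those induced by $Z_0,\dots,Z_{j-1}$ are tangent to the orbits of $\exp\mathfrak u$, which proves (13).

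*Step 3: $\mathfrak s_0$ is $sl_2$ or $sl_3$.* Take $s'=s$. There are classes of parabolic subalgebras, invariant under all diagram automorphisms, with the following values of $\delta$:

| $\mathfrak s_0$ | $A_3$ | $A_n\ (n\ge4)$, $B_n$, $C_n$ | $D_4$ | $D_n\ (n\ge5)$ | $G_2$ | $F_4$ | $E_6$ | $E_7$ | $E_8$ |
|---|---|---|---|---|---|---|---|---|---|
| $\delta$ | 4 | $2n-1$ | 9 | $2n-2$ | 5 | 15 | 21 | 27 | 57 |

By (12) and (13), $\dim\mathfrak s_0-2(\operatorname{rank}\mathfrak s_0+\delta)\le1/s$. Apart from $A_1,A_2$, this leaves $B_2$, $G_2$, and $A_3$ with $s=1$. In these three cases necessarily $r=\rho$ and $j=s\delta$. So $\mathfrak t$ is a Cartan subalgebra, and the $\lambda_i$ form one orbit of an automorphism of the root system. No two of $\lambda_0,\dots,\lambda_{j-1}$ are opposite.

These roots have equal lengths. Hence $j\le2s$ for $B_2$ and $j\le3s$ for $G_2$, which is less than $s\delta$. For $A_3$ the orbit has more than four elements, since $\sigma\mathfrak u\ne\mathfrak u$. The automorphism lies in $S_4\times\{\pm1\}$, so it has order 6 and its cube is $-1$. Then $\lambda_3=-\lambda_0$, a contradiction.

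*Step 4: $T_1$ fixes a simple factor.* By Lemma 4(d), factors in one $T_1$-orbit carry the same weights. So $\mathfrak t$ embeds in the sum of representatives of the orbits. If no factor is fixed, then $r\le\rho/2$, and (12) gives $j=\nu$. Then $\mathfrak u$ and $\sigma\mathfrak u$ are nilradicals of Borel subalgebras, and their intersection has codimension one. They differ in exactly one simple factor. Both are $T_1$-invariant, so this factor is fixed after all.

The $Y_n$ project to a chain of length 3 in the fixed factor. If it is $sl_2$, then the subalgebra $\langle Y_0,Y_1,Y_2\rangle$ of $\mathfrak g$ is isomorphic to $sl_2$. Lemma 4(b),(e) for the chain $Y_n$ in $\mathfrak g$ gives $\dim\mathfrak g\le3$, which is false. So the factor is $sl_3$.

*Step 5: an invariant parabolic subalgebra of $sl_3$.* Let $s'$ be the length of the $T_2$-orbit of this factor, and let $\theta=T_2^{s'}$. It fixes the lines $\langle Y_n\rangle$ in $sl_3$. We show that it fixes a maximal parabolic subalgebra.

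If $Y_0$ is nilpotent, then $\langle Y_1,Y_2\rangle$ is the intersection of the nilradicals of two Borel subalgebras. It is the nilradical of the required subalgebra.

Otherwise Lemma 4(c),(d) applies to the chain $Y_n$, because $sl_3$ has rank 2. Denote its data by $\mathfrak t',\sigma',e_i'$. The map $\theta$ fixes every weight space of $\mathfrak t'$. Some sum of these spaces is a maximal parabolic subalgebra, unless $\mathfrak t'$ is conjugate to $\langle\operatorname{diag}(1,0,-1)\rangle$.

In that case the nonzero weights are $\pm\mu,\pm2\mu$. Suppose that $\theta$ fixes no maximal parabolic subalgebra. Then it exchanges the two root spaces of weight $\mu$, and also those of weight $-\mu$. So any $e_i'$ of weight $\pm\mu$ has both components nonzero. We have $\sigma'\mu=-\mu$, since otherwise $\mathfrak t'$ and all $e'_i$ would lie in one Borel subalgebra. Hence $\{e_0',e_1'\}$ is a nonzero diagonal matrix, and $\langle Y_0,Y_1,Y_2\rangle$ is not solvable. This contradicts Lemma 4(e).

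*Step 6: the contradiction.* We can now use (13) with $\delta=2$, so $j\le2s'$. By (12), $r+j\ge4s$, while $r\le2s$. Therefore $s'=s$ and $r=j=2s$. The $e_i$ are root vectors, $\sigma$ permutes the factors cyclically, and $\sigma^s$ acts on the roots of each factor as an element of the Weyl group.

This element has order 3, since $\mathfrak t$ and the $e_i$ generate $\mathfrak s$. So $\lambda_0+\lambda_s$ is a root. But $\mathfrak u$ meets the factor containing $e_0$ in $\langle e_0,e_s\rangle$, which must be a subalgebra. This is impossible. ∎

Call a subspace *stationary* if all basic fields preserve it. Let $U$ be a quotient of two stationary shift-invariant subspaces of $\mathfrak g$, with $\dim U=M\ge1$.

**Lemma 6.** *Suppose that each of the sequences $x_m=T_2^mx_0$, $y_n=T_1^ny_0$ spans $U$, that all their lines are stationary, and that $T_1x_m\in\langle x_m\rangle$, $T_2y_n\in\langle y_n\rangle$. Then $U$ has a basis with the following properties.*

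*(a) All stationary subspaces of tensor powers of $U$ or $U^*$ are defined over $\mathbb C$.*

*(b) $x_m$ is proportional to the basis vector with number $m\bmod M$, and $y_n$ to $(1,\varepsilon^n,\dots,\varepsilon^{(M-1)n})$, where $\varepsilon$ is a primitive root of unity of degree $M$.*

*(c) If a stationary shift-invariant subspace of tensors of degree $j$, or a quotient of two such subspaces, has dimension $s$, then $M$ divides $js$.*

**Proof.** All coordinates of $y_0$ in the basis $x_0,\dots,x_{M-1}$ are nonzero, since the $y_n$ span $U$. Rescale the basis so that they equal 1. Each basic field then acts by differentiation of coordinates plus a scalar. This gives (a), by passing to the reduced echelon form.

The shifts send the basis vectors and their sum to multiples of constant vectors. So their matrices are multiples of constant matrices $S_1,S_2$, and $S_1S_2=\varepsilon S_2S_1$ for some $\varepsilon$. Taking determinants, we get $\varepsilon^M=1$. Up to a common factor, $S_1$ has the eigenvalue $\varepsilon^m$ on $x_m$. As $y_0$ is a cyclic vector, the $M$ eigenvalues are distinct. This proves (b). Taking determinants on the space in (c) gives $\varepsilon^{js}=1$. ∎

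Primes on $\mathfrak g$ will denote derived algebras.

**Lemma 7.** *Either $\mathfrak g$ is abelian, or $V=\mathfrak g'$ is abelian of codimension one and*
$$\{\xi,v\}=\chi(\xi)v,\qquad \xi\in\mathfrak g,\ v\in V,$$
*where $\chi$ is a linear form with kernel $V$. In the second case the lines of $x_m=\{X_m,X_{m+1}\}$ and $y_n=\{Y_n,Y_{n+1}\}$ satisfy the assumptions of Lemma 6 in $V$.*

**Proof.** Let $\mathfrak g$ be nonabelian. By (10), Lemma 6 applies to $U=\mathfrak g/\mathfrak g'$ with the sequences $X_m,Y_n$. We first show that $M=\dim U=1$.

Suppose that $\mathfrak g$ is nilpotent. Then any $M$ consecutive $X_m$ generate it. Hence $M>p$, so $L_p\cap\mathfrak g'=0$ and $L_p$ is abelian. The noncentral element $X_0$ commutes with $2p-1$ consecutive $X_m$, so $M\ge2p$. Then $\mathfrak g'$ is a one-dimensional quotient of $\Lambda^2U$. By Lemma 6(c), $M$ divides 2, a contradiction.

Thus $\mathfrak g$ is not nilpotent, and neither are $X_0,Y_0$. Lemma 4(b) gives $r\le M$. By Lie's theorem, $\operatorname{tr}(\operatorname{ad}\xi)^j$ is a polynomial on $U$. By Lemma 6(c), it vanishes for $0<j<M$. So $\operatorname{ad}X_0$ has at least $M$ nonzero eigenvalues. If $r\ge p$, Lemma 4(a) gives $3\le M\le2$. Hence $r<p$, and $\mathfrak t\cong U$ by Lemma 4(c).

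The weights of $\mathfrak t$ span $U^*$ and are fixed by $T_1$. The basic fields annihilate the polynomial $\det(z-\operatorname{ad}\xi)=\prod_\lambda(z-\lambda(\xi))$, and therefore each weight. Use a basis of weights as coordinates on $U$. The stationary line $\langle Y_0\rangle$ has constant homogeneous coordinates, so $T_1$ fixes it. Thus $M=1$, and $r=1$ for both chains.

It follows that $x_m$ spans $\langle X_m,X_{m+1}\rangle\cap\mathfrak g'$. The $x_m$ span $\mathfrak g'$, and any $j\le p-1$ consecutive ones span a subalgebra. The same holds for the $y_n$ with $q-1$.

Now put $U=\mathfrak g'/\mathfrak g''$ and $M=\dim U$. In $U$, all $x_m,y_n$ are weight vectors of $\mathfrak g/\mathfrak g'$ with nonzero weights. Each weight space is spanned by some of the $x_m$, so it is $T_1$-invariant. The one containing $y_0$ contains all $y_n$. Hence $\mathfrak g$ acts on $U$ by a scalar $\chi$. For each $i$, one of $\partial_i^\pm$ preserves $\langle x_m\rangle$ by (10), and $[X_i,x_m]=\chi(X_i)x_m$ in $U$. So the lines $\langle x_m\rangle$, and likewise $\langle y_n\rangle$, are stationary in $U$.

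Suppose that $\mathfrak g''\ne0$. The argument of the second paragraph, applied to the nilpotent algebra $\mathfrak g'$, gives $M\ge2(p-1)\ge4$. So $\dim\mathfrak g''=p+q-M\le2$. The nonzero space $\mathfrak g''/\{\mathfrak g',\mathfrak g''\}$ is a quotient of $\Lambda^2U$. By Lemma 6(c), its dimension is 2 and $M=4$.

Since $p,q\ge3$, the spans $\langle x_m,x_{m+1}\rangle$ and $\langle y_0,y_1\rangle$ are nilpotent subalgebras, hence abelian. By Lemma 6(b), the four bivectors $x_m\wedge x_{m+1}$ and $y_0\wedge y_1$ are independent in the six-dimensional space $\Lambda^2U$. So the quotient has dimension at most one, a contradiction. ∎

## 6. Equations with minimal orders $k,l\ge4$

**Theorem 2.** *Let eq. (4) be Darboux integrable with minimal orders $k,l\ge4$. Then one of the following holds.*

*(A) There is a nonconstant function $w=w(u)\in\mathcal F$ whose shifts $w_{n,m}$ satisfy eq. (1) with the parameters (8).*

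*(B) A local point transformation $v_{n,m}=\psi_{n,m}(u_{n,m})$ brings the equation to the form (3), where $\alpha$ is a primitive root of unity of degree $k+l-1$ and $h=\alpha^{1-k}$.*

*Conversely, in both cases the minimal orders are $k$ and $l$.*

**Proof.** Point transformations preserve the minimal orders. By Theorem 1, it is enough to reach (1) or (3) with some constants $\alpha,h$. We consider the two cases of Lemma 7.

*The abelian case.* Lemma 6 applies to $\mathfrak g$. By (9) and (11), the restriction of $du_{n,m}$ to $\mathfrak g$ spans the annihilator of $X_{m+1},\dots,X_{m+p},Y_{n+1},\dots,Y_{n+q}$. So it is a multiple of a constant covector. The linearized equation
$$A\,du+B\,du_{1,0}+C\,du_{0,1}+D\,du_{1,1}=0\tag{14}$$
is the only relation between these four restrictions. Hence its invariants (6) are constants. They are the same for all squares, because the shifts fix $\mathbb C$.

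The function $T_2(B/A)=H_1D/C$ is expressed through the variables of either of two adjacent squares, so it depends only on their common edge. Thus $b=B/A$ depends only on $u,u_{1,0}$. Similarly, $c=C/A$ depends only on $u,u_{0,1}$.

Regard $u$ as a function of the other three variables. Equality of mixed derivatives gives $b_u/b=c_u/c$, so both sides depend on $u$ alone. After multiplying (14) by a factor, we have $A=A(u)$, $B=B(u_{1,0})$, $C=C(u_{0,1})$. Then $D\,du_{1,1}$ is closed, and $D=D(u_{1,1})$.

Normalize the relation on each square in this way. As $H_1,H_2$ are constant, the four coefficients of $du_{n,m}$ differ only by constant factors. Let $v_{n,m}$ be an antiderivative of one of them, vanishing on a fixed solution. The $v_{n,m}$ satisfy a linear equation (5) with invariants $H_1,H_2$. A rescaling gives (3) with $h=H_1$ and $\alpha=H_1/H_2$.

*The nonabelian case.* Put $P_m=X_m/\chi(X_m)$ and $Q_n=Y_n/\chi(Y_n)$. We may take
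$$x_m=P_{m+1}-P_m,\qquad y_n=Q_{n+1}-Q_n .$$
The analogue of (11) holds for these sequences in $V$. Put
$$t=P_1-Q_1,\qquad K=\langle x_1,\dots,x_{p-1},y_1,\dots,y_{q-1}\rangle .$$
The subspace $K$ is stationary and has codimension two in $V$. By (11), there is a unique $\omega\in V^*$ that annihilates $K$ and $y_0$ and has $\omega(t)=1$. Let $\omega_{n,m}$ be its shifts.

The covectors $\omega,\omega_{1,0},\omega_{0,1},\omega_{1,1}$ annihilate $x_2,\dots,x_{p-1},y_1,\dots,y_{q-1}$, which span a subspace of codimension three. So they satisfy a relation (5). Evaluating it on $x_p,x_1,y_0$ shows that it is unique up to a factor and that $ABCD\ne0$. Evaluating it on $P_2-Q_1$ gives
$$A+B+C+D=0 .$$
The lines $\langle\omega_{n,m}\rangle$ are stationary, so $H_1,H_2$ are again constants.

Put $w=B/A$ and $c=C/A$. By (6),
$$\frac DA=\frac{c\,w_{0,1}}{H_1}=\frac{w\,T_1c}{H_2},\qquad\text{and hence}\qquad c=-\frac{H_1(w+1)}{w_{0,1}+H_1}.$$
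Eliminating $c$, we obtain eq. (1) for $w$, with $h=H_1$ and $\alpha=H_1/H_2$.

It remains to see that $w$ is a nonconstant function of $u$. We have
$$w=-\frac{\omega(x_p)\,\omega_{1,0}(t)}{\omega_{1,0}(x_p)\,\omega(t)}.$$
Thus $w$ is a projective coordinate, with constant coefficients, of the line $\langle t\rangle$ in $V/K$. Consider the fields
$$\partial_i^+,\ \bar\partial_i^+\quad(i\ge1),\qquad\partial_i^-\quad(i\le p),\qquad\bar\partial_i^-\quad(i\le q).$$
They annihilate $u$. Their span contains $X_1,\dots,X_p,Y_1,\dots,Y_q$ and a field dual to each of $W_m,\bar W_n$. So their common annihilator is $\langle du\rangle$.

A basic field preserving $\langle X_m\rangle$ commutes with $P_m$, because $\chi(P_m)=1$, and likewise for $Q_n$. Modulo $K$ we have $t\equiv P_p-Q_1\equiv P_1-Q_q$. By (10), all the listed fields annihilate $t$ in $V/K$. Therefore $dw\in\langle du\rangle$.

Finally, $[\partial_0^+,t]=[X_0,P_1]=\chi(X_0)x_0$, and $x_0,t$ are independent modulo $K$ by (11). Hence $dw\ne0$. ∎

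**Theorem 3.** *Let $k,l\ge4$. Every autonomous polylinear equation with minimal orders $(k,l)$ is brought by a Möbius transformation of $u$ to exactly one of the equations*
$$(u_{n+1,m+1}+\alpha^{1-k})(u_{n,m}+1)u_{n,m+1}=\alpha(u_{n,m+1}+\alpha^{1-k})(u_{n+1,m}+1)u_{n,m},$$
*where $\alpha$ is a primitive root of unity of degree $k+l-2$. So there are $\varphi(k+l-2)$ classes, where $\varphi$ is Euler's function. The field generated by the coefficients of the original equation contains $\alpha$. In particular, they cannot all be real.*

**Proof.** In the abelian case of the preceding proof, $B/A$ is rational. So we can take $A(u)$ rational and the same on all squares. The resulting linear equation has constant coefficients. This means $\alpha=1$, which is impossible. Hence (A) holds with a rational function $w(u)$.

Fix generic $u,u_{1,0}$. Then $u_{0,1}\mapsto u_{1,1}$ is a Möbius map, and by (1)
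$$w_{1,1}=-h+\gamma\,\frac{w_{0,1}+h}{w_{0,1}},\qquad\gamma=\alpha\frac{(w_{1,0}+1)w}{w+1}.$$
For infinitely many $\gamma$, this map preserves the finite set of critical values of $w(u)$. So that set lies in $\{0,-h\}$ and also in its image $\{\infty,-h\}$. A rational function with at most one critical value has degree one.

For eq. (1), the ratio $B/A$ in (14) equals $u(u+1)/(u_{1,0}+1)$. Its value at $u_{1,0}=u$ is $u$, and this value is unaffected by autonomous point transformations. Hence, for the original equation,
$$w(u)=\left.\frac{\partial f/\partial u_{1,0}}{\partial f/\partial u}\right|_{u_{1,0}=u}.$$
Thus $w$, and with it $\alpha$, is unique and is defined over the field of coefficients. As $k+l-2\ge6$, the number $\alpha$ is not real. ∎

Case (B) does occur among algebraic equations. Take eq. (3) with the parameters in (B), and let $\mathcal F$ consist of the rational functions invariant under $v\to\alpha v$. The maps $T_1v_{n,m}=\alpha^{-m}v_{n+1,m}$ and $T_2v_{n,m}=v_{n,m+1}$ preserve (3) and commute on $\mathcal F$. So $u_{n,m}=v_{n,m}^{k+l-1}$ satisfies an autonomous multivalued equation with minimal orders $(k,l)$.

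The next example shows that the bound in Theorem 2 cannot be lowered, even for one of the two orders. The equation
$$(z_{1,1}-1)(z+1)=-(1-z_{1,0}^{-1})(1+z_{0,1}^{-1})$$
has minimal orders $(2,5)$, see [5, Section 4, case $M=2$] and [6]. With $x=z$, $y=z_{0,1}$, it is the compatibility condition of the locally invertible substitution
$$u=\frac{x-1}{x(1-y)},\qquad u_{1,0}=\frac{(x+1)y}{y+1}.$$
Expressing $z_{0,1}$ through $u,u_{1,0}$ and through $u_{0,1},u_{1,1}$, we get an autonomous algebraic equation for $u$. The argument of (7) gives $I_1^{s+1}(u)=I_1^s(z)$ and $I_2^s(u)=I_2^{s+1}(z)$. So its minimal orders are $(3,4)$.

For this equation $A\,du+B\,du_{1,0}$ is proportional to $dy$. Hence
$$\frac BA=-\frac{u}{R\,u_{1,0}},\qquad R=\frac{x(x-1)}{x+1}.$$
For any equation point equivalent to (1) or (3), $B/A$ is a product of a function of $u$ and a function of $u_{1,0}$. In our case, at fixed $u$,
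$$\frac{\partial\log R}{\partial\log u_{1,0}}=\frac{x^2+2x-1}{x+1}\left(R+\frac{y-1}{y(y+1)}\right)^{-1}.$$
This nonzero function vanishes on the line $x=\sqrt2-1$, along which $u_{1,0}$ varies. So it is not a function of $u_{1,0}$ alone, and the equation is equivalent to neither (1) nor (3). The example is multivalued, and we do not claim that the bound is sharp within the polylinear class.

In [1], eq. (1) was compared with the hyperbolic equations $u_{xy}=2N\sqrt{u_xu_y}/(x+y)$, see [13]. These also have integrals of high minimal orders, but they are linearized by a substitution of another kind. By Theorem 2, on the lattice every autonomous equation with $k,l\ge4$ is linearized by point transformations and the Hopf–Cole substitution alone.
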